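\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Energy minimizing Euler flows]{Sharp H\"older estimates for energy minimizing steady Euler flows in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a nonnegative vorticity of class $C^\alpha$ in a bounded planar $C^2$ domain, we study the steady Euler flow of least energy among its rearrangements. We prove a $C^{\alpha/3}$ estimate for the vorticity of this flow in arbitrary domains, and a $C^{\alpha/2}$ estimate in convex domains. Neither exponent can be raised in these estimates, and no positive lower bound on the vorticity is needed. This confirms a guess of Nadirashvili and improves the exponent $\alpha/4$ stated by Wu for positive vorticity in convex domains. In convex domains we also show that an almost everywhere positive vorticity gives exactly one stagnation point, and that the streamlines need not be convex.
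\end{abstract}

\maketitle

\section{Introduction}

An ideal incompressible fluid in a bounded domain $\Omega\subset\R^2$ is governed by
\begin{equation}\label{euler}
 \partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \psi=\Delta^{-1}\omega,\qquad \omega(\cdot,0)=\omega_0,
\end{equation}
where $\omega$ is the vorticity, $\nabla^\perp\psi$ is the velocity, and $\Delta^{-1}$ is taken with zero boundary values. The evolution moves $\omega_0$ by area preserving maps. It therefore stays among the \emph{rearrangements} of $\omega_0$, the functions with the same distribution as $\omega_0$, which form the $L^2$-closure of the coadjoint orbit of $\omega_0$. By a principle going back to Kelvin, steady flows arise as critical points, on such an orbit, of the kinetic energy
\[
 E(\omega)=\frac12\int_\Omega|\nabla\psi|^2\,dx .
\]
For vorticity of one sign, the minimum is attained.

\begin{theorem}[Burton \cite{B89}, Burton and McLeod \cite{BM}]\label{burton}
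Let $0\le\omega_0\in L^\infty(\Omega)$. Then $E$ has a unique minimizer among the rearrangements of $\omega_0$. A rearrangement $\omega$ is this minimizer if and only if it agrees almost everywhere with a nondecreasing function of $\Delta^{-1}\omega$.
\end{theorem}

The minimizer is a steady flow; see \cite{B05} for its dynamical stability. A general rearrangement is merely bounded, however smooth $\omega_0$ is. In this paper we determine how much H\"older regularity the minimizer retains.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded domain with $C^2$ boundary and let $\alpha\in(0,1]$. Let $\omega_0\in C^\alpha(\bar\Omega)$ be nonnegative and not identically zero. Let $\omega$ be the minimizer in Theorem \ref{burton} and $\psi=\Delta^{-1}\omega$.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item We have $[\omega]_{\alpha/3}\le C[\omega_0]_\alpha$. Moreover, $\omega$ is of class $C^{\alpha/2}$ on $\{\psi\ge s\}$ for every $s>\min\psi$.
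\item If $\Omega$ is convex, then $[\omega]_{\alpha/2}\le C[\omega_0]_\alpha$.
\item If $\Omega$ is convex, the set of stagnation points is $\{\psi=\min\psi\}$. It has the same area as $\{\omega_0=0\}$, and it is a single point whenever that area is zero. In the rest of $\Omega$, $\omega$ is locally of class $C^\alpha$.
\item The exponents are optimal. In every $\Omega$ there is a positive $\omega_0\in C^\alpha(\bar\Omega)$ such that $\omega\notin C^\gamma(\bar\Omega)$ for all $\gamma>\alpha/2$. The estimate in \textup{(1)} is false if $\alpha/3$ is replaced by any larger number, even for simply connected analytic domains and $\omega_0$ close to $1$.
\end{enumerate}
The constant $C$ depends only on $\alpha$ and on upper bounds for $\diam\Omega$, $1/r_\Omega$ and $M:=\|\omega_0\|_{L^\infty}/\|\omega_0\|_{L^1}$. Here $r_\Omega$ is a radius for which $\Omega$ satisfies the interior and exterior ball conditions.
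\end{theorem}

Our second result concerns the shape of the streamlines.

\begin{theorem}\label{nonconvex}
There are a smooth bounded domain $\Omega$ whose boundary has positive curvature, and a smooth function $f$ with $f>0$ and $f'>0$, such that the solution of $\Delta\psi=f(\psi)$, $\psi|_{\partial\Omega}=0$, has a nonconvex sublevel set. This flow satisfies Arnold's first stability criterion, and it is the minimizer in Theorem \ref{burton} for the smooth positive vorticity $\omega_0=f(\psi)$.
\end{theorem}

\begin{remark}
By Schauder theory, the velocity in Theorem \ref{main} is locally $C^{1,\alpha/3}$, and locally $C^{1,\alpha/2}$ if $\Omega$ is convex. This holds up to the boundary when $\partial\Omega$ is $C^{2,\alpha/3}$, respectively $C^{2,\alpha/2}$. The case $\omega_0\le0$ follows by changing signs.
\end{remark}

\begin{remark}\label{open}
The two parts of (4) differ in nature. The exponent $\alpha/2$ is optimal for a single minimizer. The exponent $\alpha/3$ is optimal for an estimate with a uniform constant, and our example is a smoothly convergent family of domains. We have not decided whether each individual minimizer in a nonconvex domain belongs to $C^{\alpha/2}(\bar\Omega)$. By (1), this could fail only at the set $\{\psi=\min\psi\}$.
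\end{remark}

Nadirashvili \cite{N} proved that the minimizer is smooth away from its stagnation point when $\Omega$ is convex and $\omega_0$ is smooth, nonvanishing, constant on the boundary and has one critical point. He made two guesses. The first is that the velocity is $C^{1,a}$ without the assumptions on convexity and on critical points. The second is that Arnold stable flows in convex domains have convex streamlines. Theorem \ref{main} proves the first, and Theorem \ref{nonconvex} disproves the second.

The closest earlier work is that of Wu \cite{Wu}. For convex $\Omega$ and $\inf\omega_0>0$, \cite[Theorem 1.2(1)]{Wu} states that $\omega\in C^{\alpha/4}(\bar\Omega)$ and that the stagnation set is a point or a segment. Theorem \ref{main} removes both hypotheses from the regularity statement, gives the optimal exponents, and excludes the segment. The argument in \cite{Wu} relies on the convexity of the streamlines, asserted in \cite[Theorem 1.3]{Wu} on the basis of a statement quoted there from \cite{Finn}. Theorem \ref{nonconvex} contradicts that assertion, and we do not use it. Nonconvex level sets were found for other problems by Wang \cite{Wang} and by Hamel, Nadirashvili and Sire \cite{HNS}. Zhang \cite{Z} recently found them for strictly stable solutions, with nonlinearities whose monotonicity is opposite to ours. Our example uses the slowly varying channel construction of \cite{Wang,Z}; see also the survey \cite{Zs}.

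The function $-\psi$ solves a Grad--Mercier equation. For a Lipschitz nondecreasing profile, Caffarelli, Farah and Restrepo \cite{CFR} proved in all dimensions that the solution is unique, is $C^{1,1}$ and has continuous Laplacian, and they left further regularity open. Our estimates give $C^{2,\gamma}$ regularity in the plane, as well as a growth bound conjectured there (Remark \ref{gm}).

As in \cite{Wu}, we start from the formula
\begin{equation}\label{formula}
 \omega(x)=g(A(x)),\qquad A(x):=|\{\psi\le\psi(x)\}|,
\end{equation}
where $g$ is the nondecreasing rearrangement of $\omega_0$. We estimate $A$ knowing only that $\Delta\psi=f(\psi)$ with $f\ge0$ nondecreasing. The key tool in general domains is a divergence identity, which gives
\[
 \int_{\{|\nabla\psi|<\eps\}}\omega\,dx\le C\eps
\]
however fast $f$ degenerates or oscillates in its rate of growth. In convex domains, two facts replace the convexity of the streamlines. Their length increases with the level, and a streamline of length $P$ encloses a disc of radius $cP^2$.

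Section \ref{prelim} proves \eqref{formula} and sets up an approximation. Sections \ref{levels} and \ref{convex} estimate the area between two streamlines, in general and in convex domains. Parts (1) and (2) of Theorem \ref{main} are proved in Section \ref{holder}, part (3) in Section \ref{critical}, and part (4) in Section \ref{sharp}. Appendix \ref{app} proves Theorem \ref{nonconvex}.

\medskip
\noindent\textbf{Notation.} Domains are connected. We write $|\cdot|$ for area, $|\partial\Omega|$ for the length of the boundary, and $[\,\cdot\,]_\gamma$ for the H\"older seminorm on $\bar\Omega$. We put $L=\diam\Omega$ and $d(x)=\dist(x,\partial\Omega)$. Integrals over curves are taken with respect to arc length. In Sections \ref{prelim}--\ref{critical} we normalize $\max\omega_0=1$, and $c,C$ are positive constants with the dependence stated in Theorem \ref{main}. These data control $|\partial\Omega|$, the curvature of $\partial\Omega$, the relative isoperimetric constant of $\Omega$, and the constants in the standard elliptic estimates, for which we refer to \cite{GT}.

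\section{Preliminaries on the minimizer}\label{prelim}

In this section we prove \eqref{formula} and reduce our estimates to smooth solutions. Let $g:[0,|\Omega|]\to[\min\omega_0,\max\omega_0]$ be the nondecreasing rearrangement of $\omega_0$. The first lemma is a version of the classical isoperimetric estimate for rearrangements.

\begin{lemma}\label{rearr}
Let $\rho(s)=\sqrt s-\sqrt{|\Omega|-s}$. Then $|g(s')-g(s)|\le C[\omega_0]_\alpha|\rho(s')-\rho(s)|^\alpha$.
\end{lemma}

\begin{proof}
Suppose $g(s)<g(s')$. The sets $F=\{\omega_0\le g(s)\}$ and $F'=\{\omega_0\ge g(s')\}$ have areas at least $s$ and $|\Omega|-s'$. Their distance is at least $r_0=((g(s')-g(s))/[\omega_0]_\alpha)^{1/\alpha}$. For $0<r<r_0$ let $V(r)=|\{x\in\Omega:\dist(x,F)<r\}|$. Then $s\le V\le s'$ and $0<V<|\Omega|$. By the coarea formula and the relative isoperimetric inequality, $V'\ge c\min(V,|\Omega|-V)^{1/2}$ almost everywhere. Thus $(\rho\circ V)'\ge c$, and $\rho(s')-\rho(s)\ge cr_0$.
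\end{proof}

Put
\[
 u=\psi-\min\psi,\qquad m=-\min\psi,\qquad \mu(t)=|\{u\le t\}|,\qquad A=\mu\circ u .
\]
Then $u\in W^{2,n}(\Omega)$ for all $n<\infty$, and Theorem \ref{burton} gives a nondecreasing $f$ with
\begin{equation}\label{eq}
 \Delta u=f(u)\ \text{ in }\Omega,\qquad u=m\ \text{ on }\partial\Omega,\qquad \min u=0 .
\end{equation}

\begin{lemma}\label{structure}
The function $\mu$ is continuous on $[0,m]$, and $\mu(0)=|\{\omega_0=0\}|$. We may take $f=g\circ\mu$, and $f>0$ on $(0,m]$. In particular, \eqref{formula} holds.
\end{lemma}

\begin{proof}
If $f(t)\le0$ for some $t\in(0,m)$, then $u$ is harmonic in $\{u<t\}$ with boundary value $t$, which contradicts $\min u=0$. So $f>0$ on $(0,m)$. Since $\Delta u=0$ almost everywhere on each level set, the sets $\{u=t\}$ with $t>0$ are null, and $\omega=0$ almost everywhere on $\{u=0\}$. This proves the claims about $\mu$. For $0<t<m$ we have $|\{\omega<f(t)\}|\le\mu(t)\le|\{\omega\le f(t)\}|$. As $g$ is continuous and has the same distribution as $\omega$, this forces $f(t)=g(\mu(t))$. Finally, $g(\mu(0))=0$ if $\mu(0)>0$.
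\end{proof}

\begin{definition}
A solution of \eqref{eq} is \emph{regular} if $\partial\Omega$ and $f$ are smooth, $0<f\le2$, $f'\ge0$ and $\int_\Omega f(u)\ge1/(2M)$. It is of \emph{convex type} if, in addition, $\Omega$ is convex and $\partial\Omega$ has positive curvature. We define $\mu$ and $A$ for regular solutions as above.
\end{definition}

\begin{lemma}\label{approx}
There are regular solutions $u_n$, on domains $\Omega_n\to\Omega$ in $C^2$, such that $u_n\to u$ uniformly (after extension by the boundary values) and in $C^1_{\rm loc}(\Omega)$. Their nonlinearities $f_n$ converge uniformly to $f$. We have $\mu_n(t)\to\mu(t)$ for $0<t<m$, and $A_n(x)\to A(x)$ for $x\in\Omega$ with $u(x)>0$. If $\Omega$ is convex, the $u_n$ may be taken of convex type.
\end{lemma}

\begin{proof}
Choose smooth domains $\Omega_n\to\Omega$ in $C^2$, positively curved if $\Omega$ is convex. Extend $f$ by constants, mollify it and add $1/n$, to obtain $\tilde f_n$. Minimizing a strictly convex functional, we solve $\Delta\tilde u_n=\tilde f_n(\tilde u_n)$ in $\Omega_n$ with boundary value $m$. These solutions are bounded in $C^{1,1/2}(\bar\Omega_n)$. Any limit solves the same Dirichlet problem as $u$, so it equals $u$ because $f$ is monotone. Put $u_n=\tilde u_n-\min\tilde u_n$ and translate $\tilde f_n$ accordingly. The convergence of $\mu_n$ and $A_n$ holds because positive level sets of $u$ are null.
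\end{proof}

\begin{lemma}\label{collar}
Let $u$ be the function in Lemma \ref{structure} or a regular solution. Then $\|u\|_{C^{1,1/2}(\bar\Omega)}\le C$ and $cd\le m-u\le Cd$. There is $\eta\ge c$ such that $\{u\ge m-3\eta\}$ lies in a tubular neighborhood of $\partial\Omega$ on which $-\nabla u\cdot\nabla d\ge c$.
\end{lemma}

\begin{proof}
The upper bounds follow from $0\le\Delta u\le2$. Together with $\int\Delta u\ge c$, this inequality gives $\int d\,\Delta u\ge c$. The Green function of $\Omega$ is at least $c\,d(x)d(y)$, by Harnack's inequality and Hopf's barrier. Hence $m-u\ge cd$, and the normal derivative of $u$ is at least $c$. The last claim now follows from the $C^{1,1/2}$ bound.
\end{proof}

\section{Level sets of the stream function}\label{levels}

Throughout this section, $u$ is a regular solution. Our aim is the following estimate.

\begin{proposition}\label{layer}
For $0\le s<t\le m$ we have $\mu(t)-\mu(s)\le C\sqrt{(t-s)/f(s)}$.
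\end{proposition}

We introduce
\[
 \Phi(t)=2\int_0^tf,\qquad \Psi(t)=\int_0^t\Phi^{-1/2},\qquad q=|\nabla u|,\qquad p=\Phi(u)-q^2 .
\]
The function $p/2$ is the pressure, and the change of variable $\Psi(u)$ is also used in \cite{CFR}. Since $d\Psi=d\sqrt\Phi/f$ and $f$ is nondecreasing,
\begin{equation}\label{Psi}
 \frac{\sqrt{\Phi(t)}-\sqrt{\Phi(s)}}{f(t)}\le\Psi(t)-\Psi(s)\le\frac{\sqrt{\Phi(t)}-\sqrt{\Phi(s)}}{f(s)}\qquad(s<t).
\end{equation}
Where $q>0$, write $\nu=\nabla u/q=(\cos\theta,\sin\theta)$, $\kappa=\dv\nu$ and $Y=(\partial_2\theta,-\partial_1\theta)$. On $\partial\Omega$, $\nu$ is the outer normal and $\kappa$ is the curvature. With $\tau=\nu^\perp$ we have $qY=u_{\tau\tau}\nu-u_{\nu\tau}\tau$. Therefore
\begin{equation}\label{Y}
 \dv Y=0,\qquad Y\cdot\nu=\kappa,\qquad \nabla q=f(u)\nu-qY,\qquad \nabla p=2q^2Y .
\end{equation}
The angle $\theta$ plays a central role in \cite{HN}.

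We need a gradient bound of Modica type \cite{Mod,Sp}, in the form of a comparison with one-dimensional profiles; compare \cite{AX}. Fix $k\ne0$. For $a>0$ let $Q_a$ solve
\[
 Q_aQ_a'=f-kQ_a\ \text{ on }[0,m],\qquad Q_a(0)=a .
\]
As $f>0$, the function $Q_a$ is positive. It increases strictly with $a$, and $Q_a\ge a-|k|m$. The limit $Q=\lim_{a\to0}Q_a$ satisfies $Q^2=\Phi-2k\int_0^tQ$ and is positive on $(0,m]$. Put $\delta(t)=\int_0^t1/Q$ and $D=\delta(u)$. In $\{u>0\}$ we have
\begin{equation}\label{D}
 \Delta D=k+Q'(u)(1-|\nabla D|^2).
\end{equation}

\begin{lemma}\label{gradient}
Suppose that $\kappa>k$ on $\partial\Omega$, or that $q\le Q(m)$ on $\partial\Omega$. Then $|\nabla D|\le1$ in $\Omega$, and $e^{-|k|L}\sqrt\Phi\le Q\le e^{|k|L}\sqrt\Phi$.
\end{lemma}

\begin{proof}
Let $a$ be the infimum of the parameters for which $q\le Q_a(u)$ in $\bar\Omega$, and suppose $a>0$. The function $D_a=\int_0^u1/Q_a$ satisfies \eqref{D} with $Q_a$ in place of $Q$, and $|\nabla D_a|$ attains its maximum $1$ at some point $x$. There $\Delta D_a=k$. If $x\in\Omega$, then also $\nabla\Delta D_a(x)=0$, and Bochner's formula gives
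\[
 0\ge\tfrac12\Delta|\nabla D_a|^2=|\nabla^2D_a|^2\ge k^2/2\quad\text{at }x,
\]
which is absurd. If $x\in\partial\Omega$, then $0\le\partial_\nu|\nabla D_a|=k-\kappa$ and $q=Q_a(m)>Q(m)$ at $x$, against the hypothesis. Hence $a=0$ and $|\nabla D|\le1$. In particular $\delta(m)\le L$. The bounds on $Q$ follow by integrating $(e^{2k\delta}Q^2)'=2fe^{2k\delta}$.
\end{proof}

Take $k=-1-1/r_\Omega$. Then $q\le C\sqrt{\Phi(u)}$. So $\Psi(u)$, extended by a constant, is $C$-Lipschitz on $\R^2$, and $\{u<t\}$ contains a disc of radius $c\Psi(t)$. Thus
\begin{equation}\label{lip}
 |\Psi(u(x))-\Psi(u(y))|\le C|x-y|,\qquad \Psi(t)^2\le C\mu(t),\qquad\Psi(m)\le C .
\end{equation}
Also $Q'>0$, so $\Delta D\ge k$. Integrating this over $\{u>t\}$, for a regular value $t$, gives
\begin{equation}\label{flux}
 \int_{\{u=t\}}q\le(|\partial\Omega|+|k||\Omega|)\,Q(t)\le C\sqrt{\Phi(t)} .
\end{equation}

The next lemma is the main step. Its second integrand is the curvature term of Sternberg and Zumbrun \cite{SZ}, divided by $qf(u)$. The point is that this weight is allowed although $f$ has no uniform lower bound.

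\begin{lemma}\label{slow}
For every $\eps>0$,
\[
 \frac1\eps\int_{\{q<\eps\}}f(u)\le C,\qquad\int_{\{q>0,\ p>0\}}\frac{q|Y|^2}{f(u)}\le C .
\]
\end{lemma}

\begin{proof}
We define a function $T(s,r)$ for $s\in[0,m]$ and $r\ge0$. It is essentially the time elapsed along the system $\dot s=r$, $\dot r=f(s)$ since $r$ was equal to $\eps$. Put $T=0$ for $r\le\eps$. For $r>\eps$ put $b=\Phi(s)-r^2$, $\hat f=f\circ\Phi^{-1}$ and
\[
 T(s,r)=
 \begin{cases}
 \displaystyle\int_\eps^r\frac{d\xi}{\hat f(b+\xi^2)}, & b\ge-\eps^2,\\[3mm]
 \displaystyle\int_0^m\frac{d\sigma}{\sqrt{\Phi(\sigma)+\eps^2}}-\int_s^m\frac{d\sigma}{\sqrt{\Phi(\sigma)-b}}, & b\le-\eps^2 .
 \end{cases}
\]
The substitution $\xi^2=\Phi(\sigma)+\eps^2$ shows that the two formulas agree when $b=-\eps^2$. So $T$ is locally Lipschitz and piecewise smooth. It has three further properties.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
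\item $0\le T\le\Psi(m)$. For the first formula, use $\hat f(b+\xi^2)\ge\hat f(\xi^2-\eps^2)$ and the same substitution. For the second it is clear.
\item $rT_s+f(s)T_r=1$ for $r>\eps$. Indeed, $r\partial_s+f(s)\partial_r$ annihilates $b$.
\item $T_r\ge0$, and $T_r\ge1/f(s)$ when $r>\eps$ and $b>-\eps^2$. Indeed, the two formulas give respectively
\[
 T_r=\frac1{f(s)}+2r\int_\eps^r\frac{\hat f'}{\hat f^2}(b+\xi^2)\,d\xi,\qquad T_r=r\int_s^m(\Phi(\sigma)-b)^{-3/2}d\sigma .
\]
\end{enumerate}
Consider the Lipschitz vector field
\[
 X=\frac{\nabla u}{\max(q,\eps)}-T(u,q)\,Y .
\]
On $\{q<\eps\}$ we have $\dv X=f(u)/\eps$. On $\{q>\eps,\ p\neq-\eps^2\}$, \eqref{Y} and (ii) give
\[
 \dv X=\kappa-qT_s\kappa-T_r\big(f(u)\kappa-q|Y|^2\big)=qT_r|Y|^2 .
\]
For all but countably many $\eps$, the sets $\{q=\eps\}$ and $\{p=-\eps^2\}$ are null. For these $\eps$, the divergence theorem, (i), (iii) and \eqref{lip} yield
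\[
 \frac1\eps\int_{\{q<\eps\}}f(u)+\int_{\{q>\eps,\ p>0\}}\frac{q|Y|^2}{f(u)}\le\int_{\partial\Omega}X\cdot\nu\le|\partial\Omega|+\Psi(m)\int_{\partial\Omega}|\kappa|\le C .
\]
Both claims follow by monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{layer}]
We claim that for every regular value $\sigma\in(0,m)$ and every $\eps>0$, the set $\{u=\sigma,\ \eps\le q\le2\eps\}$ has length at most $C$. If $16\eps^2\ge\Phi(\sigma)$, this follows from \eqref{flux}. Otherwise fix $0\le\phi\in C_c^\infty(\frac12,4)$ with $\phi=1$ on $[1,2]$. By \eqref{Y} and the inequality $|Y|\le f/q+q|Y|^2/f$,
\[
 \big|\dv\big(\phi(q/\eps)\nu\big)\big|\le C\Big(\frac{f(u)}\eps+\frac{q|Y|^2}{f(u)}\Big)\mathbf 1_{\{\eps/2<q<4\eps\}} .
\]
On $\{u>\sigma,\ q<4\eps\}$ we have $p>0$. So we may integrate over $\{u>\sigma\}$ and apply Lemma \ref{slow}, to get $\int_{\{u=\sigma\}}\phi(q/\eps)\le C$. This proves the claim.

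Now apply Lemma \ref{slow} on $\{q<\eps\}$, and the claim and the coarea formula on each set $\{2^j\eps\le q\le2^{j+1}\eps\}$. We obtain
\[
 \mu(t)-\mu(s)\le\frac{C\eps}{f(s)}+\sum_{j\ge0}\frac{C(t-s)}{2^j\eps}.
\]
It remains to choose $\eps=\sqrt{(t-s)f(s)}$.
\end{proof}

\section{Level sets in convex domains}\label{convex}

In this section $u$ is a regular solution of convex type, and $K_t=\{u\le t\}$. We gain a factor in Proposition \ref{layer} which is small near the minimum of $u$.

\begin{proposition}\label{convexlayer}
For $0\le s<t\le m$,
\[
 (\diam K_t)^2\le C\Psi(t),\qquad \mu(t)-\mu(s)\le C\sqrt{\Psi(t)}\,\sqrt{(t-s)/f(s)} .
\]
\end{proposition}

Since $f'\ge0$, the function $m-u$ is a stable positive solution of an equation with positive right-hand side. So the following result applies.

\begin{theorem}[Cabr\'e and Chanillo {\cite[Theorem 1 and its proof]{CC}}]\label{cc}
A regular solution of convex type has exactly one critical point, which is a nondegenerate minimum. For each unit vector $e$, the zero set of $\partial_eu$ in $\bar\Omega$ is a simple arc with both ends on $\partial\Omega$.
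\end{theorem}

\begin{lemma}\label{sub}
There are $k$ with $c\le k\le C$ and a $1$-Lipschitz subharmonic function $D\ge0$ on $\R^2$, equal to $\delta(u)$ in $\Omega$, such that
\[
 \Delta(D^2/2)\ge1+\tfrac k2D\,\mathbf 1_\Omega
\]
in the sense of distributions. For this $k$ we have $Q\le\sqrt\Phi$ and $\delta\le C\Psi$.
\end{lemma}

\begin{proof}
Lemma \ref{gradient} applies to every $k<0$. Letting $k\to0$ gives $p\ge0$. By \eqref{Y}, $\dv(q^{-2}\nabla p)=0$, and this equation is uniformly elliptic in the annulus $\{m-3\eta<u<m\}$ of Lemma \ref{collar}. Let
\[
 G_1=\{m-2\eta\le u\le m-\eta\},\qquad G_2=\{m-\tfrac52\eta\le u\le m-\tfrac12\eta\}.
\]
Each level curve has $\int\kappa=2\pi$. The coarea formula and the inequalities of Caccioppoli and Harnack therefore give
\[
 2\pi\eta=\int_{G_1}Y\cdot\nabla u\le C\|\nabla p\|_{L^2(G_1)}\le C\sup_{G_2}p\le C\inf_{G_2}p .
\]
On $\partial\Omega$ we have $\partial_\nu p=2q^2\kappa>0$. So the minimum of $p$ over $\{u\ge m-\eta\}$ is attained on the inner boundary, and $p\ge c$ on $\partial\Omega$.

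For $k>0$ we have $Q\le\sqrt\Phi\le C$, and hence $Q(m)^2\ge\Phi(m)-Ck$. We can thus fix a small $k\ge c$ with $q\le Q(m)$ on $\partial\Omega$. Lemma \ref{gradient} gives $|\nabla D|\le1$ and $\delta\le C\Psi$.

Since $(e^{k\delta}Q)'=f\,(e^{k\delta})'/k$ and $f$ is nondecreasing, $Q\le f(1-e^{-k\delta})/k$. Consequently
\[
 Q'=\frac fQ-k\ge\frac k{e^{k\delta}-1}\ge\frac1\delta-\frac k2 .
\]
By \eqref{D}, $\Delta D\ge k/2+(1-|\nabla D|^2)/D$. This gives the asserted inequalities in $\Omega$, the minimum point being removable. Outside $\Omega$ put $D=\delta(m)+\dist(\cdot,\Omega)$. There $D$ is convex with $|\nabla D|=1$, and its outer normal derivative jumps upward across $\partial\Omega$. So the inequalities hold on $\R^2$.
\end{proof}

\begin{lemma}\label{diam}
We have $(\diam K_t)^2\le C\Psi(t)$.
\end{lemma}

\begin{proof}
Take two points of $K_t$, and choose coordinates in which they are $(0,\pm h)$. Write $\delta=\delta(t)$. In the strip $S=\{|x_2|<h\}$, the function $w=(D^2-x_1^2)/2$ satisfies $\Delta w\ge\frac k2D\mathbf 1_\Omega$. As $D$ is $1$-Lipschitz, $w$ is bounded above by a function of linear growth in $S$, and $w\le\delta|x_1|+\delta^2/2$ on $\partial S$. Let $G$ be the positive Green function of $S$ with pole at $0$. The harmonic measure of $S$ at $0$ decays exponentially on the scale $h$. Hence
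\begin{equation}\label{strip}
 0\le w(0)\le C\delta h+\frac{\delta^2}2-\frac k2\int_{S\cap\Omega}GD .
\end{equation}
Shrinking an inscribed disc toward $0$, we find by convexity a disc $B\subset\Omega\cap B_{h/2}(0)$ of radius $r\ge ch$. On $B$ we have $G\ge c$. Since $\Delta(D^2/2)\ge1$, the maximum principle gives $D\ge r/3$ at some point of the concentric closed disc of radius $r/2$. The Lipschitz bound then gives $\int_BD\ge ch^3$. So \eqref{strip} implies $h^3\le C(\delta h+\delta^2)$. If $\delta\le h$, this yields $h^2\le C\delta$. If $\delta>h$, then $h^2\le L\delta$. We conclude with $\delta\le C\Psi(t)$.
\end{proof}

\begin{lemma}\label{length}
The length $P(t)$ of the curve $\{u=t\}$ is nondecreasing, and $P(t)^2\le C\Psi(t)$.
\end{lemma}

\begin{proof}
Fix $t>0$. On $\{0<u\le t\}$ the function $\beta=(\Phi(t)-p)^{-1/2}$ is smooth and positive, and it equals $1/q$ on $\{u=t\}$. By \eqref{Y}, $\dv(\beta Y)=\beta^3q^2|Y|^2\ge0$. Hence, for $0<\sigma<t$,
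\[
 P'(t)=\int_{\{u=t\}}\frac\kappa q\ge\int_{\{u=\sigma\}}\beta\kappa .
\]
The right side is positive for small $\sigma$, because the minimum of $u$ is nondegenerate. So $P$ is nondecreasing.

Let $J(t)=\int_{\{u=t\}}q=\int_{K_t}f(u)$. Then $J'=f\int_{\{u=t\}}1/q$, and the Cauchy--Schwarz inequality gives $(J^2)'\ge\Phi'P^2$. On the other hand, $J(t)/Q(t)$ is the mass of $\Delta D$ in $\{u<t\}$. This is at most its mass in a disc of radius $\diam K_t$, so $J(t)\le2\pi\sqrt{\Phi(t)}\diam K_t$.

Define $t'$ by $\Phi(t')=\min(4\Phi(t),\Phi(m))$. If $\Phi(t')=4\Phi(t)$, then $3\Phi(t)P(t)^2\le J(t')^2$. Otherwise $t'=m$ and $P(t)\le|\partial\Omega|\le\pi\diam K_m$. In both cases $P(t)\le C\diam K_{t'}$. By \eqref{Psi},
\[
 \Psi(t')-\Psi(t)\le\sqrt{\Phi(t)}/f(t)\le\Psi(t),
\]
and Lemma \ref{diam} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convexlayer}]
The first estimate is Lemma \ref{diam}. Let $r=2\sqrt{(t-s)/f(s)}$ and $s<u(x)<t$. If $B_r(x)\subset\{u<t\}$, then $u-f(s)|\cdot-x|^2/4$ is subharmonic in $B_r(x)\cap\{u>s\}$ and at most $s$ on the boundary of this set. This contradicts $u(x)>s$. So $\{s<u<t\}$ lies within distance $r$ of the closed curve $\{u=t\}$. If $r\le P(t)$, covering the curve by discs shows that its area is at most $CP(t)r$. If $r>P(t)$, its area is at most $|K_t|\le P(t)^2\le P(t)r$. Now apply Lemma \ref{length}.
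\end{proof}

\section{H\"older continuity of the minimizer}\label{holder}

In this section we prove (1) and (2) in Theorem \ref{main}. They follow from an estimate for the area enclosed by the streamlines.

\begin{theorem}\label{area}
Let $u$ be the function in Lemma \ref{structure}, and let $u(x)\le u(y)$. Then
\[
 A(y)-A(x)\le CA(y)^{1/4}|x-y|^{1/2}.
\]
If $\Omega$ is convex, then $A(y)-A(x)\le CA(y)^{1/2}|x-y|^{1/2}$.
\end{theorem}

We first remove $f$ from the estimates of the last two sections.

\begin{lemma}\label{convert}
Suppose that a regular solution satisfies $\mu(t)-\mu(s)\le N\sqrt{(t-s)/f(s)}$ for all $0\le s<t\le t_0$. Then, for $0\le s\le t_0$,
\[
 \mu(t_0)-\mu(s)\le CN\sqrt{\Psi(t_0)\,(\Psi(t_0)-\Psi(s))} .
\]
\end{lemma}

\begin{proof}
Let $\ell=\sqrt\Phi/f$, so that $\ell\le\Psi$ by \eqref{Psi}. If $s<t\le t_0$ and $\Phi(t)\le4\Phi(s)$, then $t-s\le2\sqrt{\Phi(s)}(\Psi(t)-\Psi(s))$. Therefore
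\begin{equation}\label{step}
 \mu(t)-\mu(s)\le N\sqrt{2\ell(s)(\Psi(t)-\Psi(s))} .
\end{equation}
Define $t_j$ by $\Phi(t_j)=4^{-j}\Phi(t_0)$, and put $e_j=\Psi(t_j)-\Psi(t_{j+1})$. By \eqref{Psi}, $\ell(t_j)\le2e_j$. So \eqref{step} gives
\[
 \mu(t_j)-\mu(t_{j+1})\le2N\sqrt{e_je_{j+1}}\le N(e_j+e_{j+1}).
\]
Let $t_{n+1}<s\le t_n$. The sum of these terms over $0\le j\le n-2$ is at most $2N(\Psi(t_0)-\Psi(s))$. At most two intervals remain, namely $[s,t_n]$ and $[t_n,t_{n-1}]$. On them we use \eqref{step} and $\ell\le\Psi\le\Psi(t_0)$. The case $s=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
For a regular solution, apply Lemma \ref{convert} with $t_0=u(y)$ and $s=u(x)$. We may take $N=C$ by Proposition \ref{layer}, and $N=C\sqrt{\Psi(t_0)}$ for convex type by Proposition \ref{convexlayer}. Together with \eqref{lip}, this gives both inequalities.

By Lemma \ref{approx} and the continuity of $A$, they pass to the limit when $u(x)>0$. If $u(x)=0<u(y)$, replace $x$ by the zero of $u$ closest to $y$ on the segment from $x$ to $y$. This does not change $A(x)$, and the new point is a limit of points where $u>0$.
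\end{proof}

\begin{proof}[Proof of (1) and (2) in Theorem \ref{main}]
Let $u(x)\le u(y)$, $r=|x-y|$ and $B=|\Omega|-A$. By \eqref{formula} and Lemma \ref{rearr},
\begin{equation}\label{two}
 |\omega(y)-\omega(x)|\le C[\omega_0]_\alpha\Big(\sqrt{A(y)}-\sqrt{A(x)}+\sqrt{B(x)}-\sqrt{B(y)}\Big)^\alpha .
\end{equation}
By Lemma \ref{collar}, $\mu$ is $C$-Lipschitz on $[m-\eta,m]$ and $|\Omega|-\mu(m-\eta)\ge c$. So if $u(x)\ge m-\eta$, then $B(x)-B(y)\le Cr$. Otherwise $B(x)\ge c$, while $B(x)-B(y)\le Cr^{1/2}$ by Theorem \ref{area}. In both cases
\[
 \sqrt{B(x)}-\sqrt{B(y)}\le Cr^{1/2}.
\]
Theorem \ref{area} also gives
\[
 \sqrt{A(y)}-\sqrt{A(x)}\le\min\big(A(y)^{1/2},\,CA(y)^{-1/4}r^{1/2}\big)\le Cr^{1/3},
\]
where we took the geometric mean with weights $1/3$ and $2/3$. The bound improves to a multiple of $r^{1/2}$ when $A(y)$ is bounded below, and to $Cr^{1/2}$ when $\Omega$ is convex. Inserting these bounds in \eqref{two} completes the proof.
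\end{proof}

\begin{remark}\label{gm}
By Lemma \ref{approx}, Proposition \ref{layer} holds for the limit $u$ when $s>0$. In particular, $f=g\circ\mu$ is locally $C^{\alpha/4}$ on $(0,m]$.

Proposition \ref{layer} and Theorem \ref{area} apply in the same way to any solution of \eqref{eq} with $f\ge0$ continuous and nondecreasing, with constants depending also on $f$. This includes the Grad--Mercier equation $f=g\circ\mu$ with $g$ Lipschitz and nondecreasing, where it gives a H\"older continuous Laplacian. If $f(0)=0$, choosing $s$ with $f(s)=f(t)/2$ gives $f(t)\le Ct^{1/3}$. For planar $C^2$ domains, this is the bound conjectured in \cite{CFR}, where the exponent $1/5$ was obtained.
\end{remark}

\section{The structure of the critical points}\label{critical}

Let $\Omega$ be convex and let $u$ be the function in Lemma \ref{structure}. By Theorem \ref{main}(2), $u\in C^{2,\alpha/2}_{\rm loc}(\Omega)$. In particular, Sard's theorem applies to $u$. Theorem \ref{cc} does not apply, because $f$ is not smooth, and we need a separate argument.

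\begin{proposition}\label{nocrit}
If $u(x_0)>0$, then $\nabla u(x_0)\ne0$.
\end{proposition}

\begin{proof}
Boundary points are covered by Lemma \ref{collar}. Suppose that $x_0=0$ is a critical point with $u(0)=t\in(0,m)$. Let $u_n$ be the approximations of convex type from Lemma \ref{approx}, and let $z_n$ be the critical point of $u_n$. By Remark \ref{gm} and Schauder estimates, $u_n\to u$ in $C^2_{\rm loc}(\{0<u<m\})$. Since $u_n(z_n)=0$, the points $z_n$ stay away from $0$. So $\nabla^2u(0)$ is singular, and after a rotation $\nabla^2u(0)=\operatorname{diag}(f(t),0)$, with $f(t)>0$.

\smallskip
\emph{Step 1: $\partial_2u$ has a sign on one side of the origin.}
Fix a regular value $t'\in(0,t)$ and $\lambda>0$ such that $|\nabla u|>2\lambda$ on $\{u=t'\}$. Choose a small open square $R$ centered at $0$ such that, on $\bar R$, we have $u>t'$, $|\nabla u|<\lambda$, and $\nabla^2u$ is close to $\nabla^2u(0)$. For large $n$, the set $\{\partial_1u_n=0\}\cap R$ is then a graph over the $x_2$-axis. It divides $R$ into the two connected sets $R_n^\pm=R\cap\{\pm\partial_1u_n>0\}$.

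By Theorem \ref{cc}, this graph is part of a simple arc $\Gamma_n\subset\{\partial_1u_n=0\}$ from $z_n$ to $\partial\Omega_n$. The function $v_n=\partial_2u_n$ does not vanish on $\Gamma_n\setminus\{z_n\}$. After passing to a subsequence and reflecting, it is positive there. Choose $a_n\in\Gamma_n$ between $z_n$ and the graph with $u_n(a_n)=t'$. Then $v_n(a_n)>\lambda$.

Since $\Delta v_n=f_n'(u_n)v_n$ with $f_n'\ge0$, the maximum principle shows that the component of $\{v_n>\lambda\}$ containing $a_n$ reaches $\partial\Omega_n$. This component does not meet $R$. Also, $\{v_n>0\}\cap\partial\Omega_n$ is an arc, by convexity. Follow $\Gamma_n$ from $a_n$ to the boundary, move along this arc, and return to $a_n$ inside $\{v_n>\lambda\}$. We obtain a closed curve in $\{v_n>0\}$ which meets $R$ only in the graph and traverses it once.

The winding numbers of this curve on $R_n^+$ and $R_n^-$ differ by one. So one of these sets lies in a bounded component of the complement of the curve. That component is contained in $\Omega_n$, and $v_n\ge0$ in it by the maximum principle. Passing to a subsequence and reflecting $x_1$ if necessary, we conclude that $\partial_2u\ge0$ in $R^+=R\cap\{\partial_1u>0\}$.

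\smallskip
\emph{Step 2: the sign is strict.}
The identity $\dv(\partial_1u\,\nabla\partial_2u-\partial_2u\,\nabla\partial_1u)=0$ holds for each $u_n$, and hence weakly for $u$ in $\{0<u<m\}$. It says that $\dv(q^2\nabla\theta)=0$ where $q>0$. It also says that $\zeta=\partial_2u/\partial_1u\ge0$ solves
\[
 \dv\big((\partial_1u)^2\nabla\zeta\big)=0\quad\text{in }R^+ .
\]
By Harnack's inequality, either $\zeta>0$ or $\zeta\equiv0$ in $R^+$. In the second case $\theta$ is constant in $R^+$. Since $q^2$ is $C^1$, unique continuation shows that $\theta$ is constant on the component of $\{0<u<m,\ q>0\}$ containing $R^+$. By Sard's theorem this component contains a closed regular level curve, along which $\theta$ is not constant. Hence $\zeta>0$.

\smallskip
\emph{Step 3: a contradiction.}
Let $e=(1,0)$. As $r\to0$, $\partial_1u(rx)/(rf(t))\to x_1$ locally uniformly. By the Harnack and H\"older estimates, the functions $\zeta(rx)/\zeta(re)$ converge along subsequences, locally uniformly in $\{x_1>0\}$, to positive solutions of $\dv(x_1^2\nabla\zeta_0)=0$. Then $x_1\zeta_0$ is a positive harmonic function in a half-plane. Its Poisson representation shows that $s\mapsto\zeta_0(se)$ is nonincreasing. Hence
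\[
 \liminf_{r\to0}\frac{\zeta(re/2)}{\zeta(re)}\ge1 ,
\]
so $\zeta(2^{-j}e)$ cannot decay geometrically. But $u\in C^{2,\alpha/2}$ gives $\zeta(re)=O(r^{\alpha/2})$, a contradiction.
\end{proof}

\begin{proof}[Proof of (3) in Theorem \ref{main}]
By Proposition \ref{nocrit}, the stagnation set is $\{u=0\}$. By Lemma \ref{structure}, its area is $\mu(0)=|\{\omega_0=0\}|$. For $t>0$ and large $n$ it is contained in $\{u_n\le t\}$. So Proposition \ref{convexlayer} and \eqref{lip} give $(\diam\{u=0\})^4\le C\mu_n(t)$. Letting $n\to\infty$ and then $t\to0$, we find
\[
 (\diam\{u=0\})^4\le C\,|\{\omega_0=0\}| .
\]
Finally, $\mu$ is locally Lipschitz on $(0,m)$, since all these values are regular. By Lemma \ref{rearr}, $g$ is locally $C^\alpha$ on $(0,|\Omega|)$. Hence $\omega=g(\mu(u))$ is locally $C^\alpha$ in $\{0<u<m\}$.
\end{proof}

\section{Sharpness of the exponents}\label{sharp}

Part (4) of Theorem \ref{main} consists of the following two propositions. In this section, constants may depend on the fixed parameters of each example.

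\begin{proposition}
Let $z\in\Omega$, $K>L^\alpha$ and $\omega_0(x)=K-|x-z|^\alpha$. Then $\omega\notin C^\gamma(\bar\Omega)$ for every $\gamma>\alpha/2$.
\end{proposition}

\begin{proof}
For small $s$ we have $g(|\Omega|-s)=K-(s/\pi)^{\alpha/2}$. Since $cd\le m-u\le Cd$, we have $|\Omega|-A(x)\ge c\,d(x)$. By \eqref{formula}, $\omega=K$ on $\partial\Omega$, while $K-\omega\ge c\,d^{\alpha/2}$ near $\partial\Omega$.
\end{proof}

\begin{proposition}
Let $\gamma>\alpha/3$. There are simply connected analytic domains $\Omega_t$, converging smoothly to an analytic domain as $t\to0$, and vorticities $\omega_0\in C^\alpha(\bar\Omega_t)$ tending uniformly to $1$, such that $[\omega]_\gamma/[\omega_0]_\alpha\to\infty$.
\end{proposition}

\begin{proof}
The stream function will have a nondegenerate minimum, and a very flat local minimum at a slightly higher level. Choose an even $j\ge4$ with $\gamma>\alpha(j+2)/(3j-2)$, and put
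\[
 R_t(s)=s^j(s-1)^2+t(1-s^j)^2,\qquad u_t(x)=\frac{x_1^2}2+\eps\operatorname{Re}R_t(x_2+ix_1).
\]
Then $\Delta u_t=1$, and $u_t$ is even in $x_1$. Fix $\eps\in(0,\frac18)$ so small that $|\partial_1^2u_t-1|\le\frac12$ on $S=[-1,1]\times[-3,3]$ for all $t\in[0,1]$. On $S$ we then have
\begin{equation}\label{model}
 x_1^2/4\le u_t(x)-\eps R_t(x_2)\le x_1^2 .
\end{equation}
For small $t\ge0$, the set $\{R_t<2\}$ is an interval compactly contained in $(-3,3)$, and $R_t'\ne0$ at its ends. So $\Omega_t=\{x\in S:u_t<2\eps\}$ is a simply connected analytic domain, and $\Omega_t\to\Omega_0$ smoothly. The function $u_t-2\eps$ is the stream function of the vorticity $1$ in $\Omega_t$, and $\min u_t=u_t(0,1)=0$. Let $\mu_t$ be the distribution function of $u_t$ in $\Omega_t$, and $A_t=\mu_t\circ u_t$.

For small $t$ we have
\[
 t\le R_t(s)\le t+Cs^j\quad(|s|\le\tfrac12),\qquad R_t(s)\ge2^{-j}(s-1)^2\quad(|s|\ge\tfrac12).
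\]
By \eqref{model}, $\mu_t(\eps t)\le C_1t$, while $\mu_t(\eps t+h)\ge ch^{1/2+1/j}$ for small $h>0$. Take $h=\Lambda t^{2j/(j+2)}$, with $\Lambda$ a large constant. Then $\mu_t(\eps t+h)\ge4C_1t$ and $h=o(t)$.

Let $x$ and $y$ be the points of the ray $\{0\}\times(1,\infty)$ where $u_t=\eps t$ and $u_t=\eps t+h$. Between them $\partial_2u_t\ge c\sqrt t$. Hence
\begin{equation}\label{gap}
 |x-y|\le Ct^{(3j-2)/(2j+4)},\qquad A_t(y)^{\alpha/2}-A_t(x)^{\alpha/2}\ge ct^{\alpha/2}.
\end{equation}

Now let $\omega_0=1+\sigma|\cdot-(0,1)|^\alpha$ with $\sigma>0$. Then $[\omega_0]_\alpha\le\sigma$, and $g(s)=1+\sigma(s/\pi)^{\alpha/2}$ for $s$ below a constant independent of $t$. Keep $t$ fixed and let $\sigma\to0$. The stream function of the minimizer converges uniformly to $u_t-2\eps$, whose level sets are null. So its area function converges pointwise to $A_t$. By \eqref{formula},
\[
 \frac{\omega(y)-\omega(x)}\sigma\longrightarrow\frac{A_t(y)^{\alpha/2}-A_t(x)^{\alpha/2}}{\pi^{\alpha/2}} .
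\]
For $\sigma=\sigma(t)\le t$ small enough, \eqref{gap} gives
\[
 [\omega]_\gamma/[\omega_0]_\alpha\ge c\,t^{\alpha/2-\gamma(3j-2)/(2j+4)}.
\]
The exponent is negative by the choice of $j$.
\end{proof}

\appendix
\section{A nonconvex streamline}\label{app}

In a slowly widening channel, the solution is close to the one-dimensional solution on each cross-section. We choose $f$ so that the width of one of its sublevel sets is not a concave function of the width of the channel.

\begin{proof}[Proof of Theorem \ref{nonconvex}]
For a bounded nondecreasing $f$, let $U_H$ solve $U''=f(U)$ on $(-H,H)$ with $U(\pm H)=0$. First let $f=1$ on $(-\infty,-1)$ and $f=2$ on $[-1,\infty)$. For $H\ge1$ and $s=H-1/H$, the solution is
\[
 U_H(\xi)=
 \begin{cases}
 -1+(\xi^2-s^2)/2,&|\xi|\le s,\\
 -1+s(|\xi|-s)+(|\xi|-s)^2,&s\le|\xi|\le H .
 \end{cases}
\]
Thus $\{U_H<-3/4\}=(-Z(H),Z(H))$, where $Z(H)=\frac12(s+\sqrt{s^2+1})$. Since $Z''(1)=1$, the function $Z$ is strictly convex just to the right of $1$. So there are arithmetic progressions $H_1,H_2,H_3$ and $\xi_1,\xi_2,\xi_3$, with $0<\xi_i<H_i$, such that
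\begin{equation}\label{three}
 U_{H_1}(\xi_1)<-\tfrac34,\qquad U_{H_3}(\xi_3)<-\tfrac34,\qquad U_{H_2}(\xi_2)>-\tfrac34 .
\end{equation}

Replace $f(\sigma)$ by $\frac32+\frac12\tanh(n(\sigma+1))$. As $n\to\infty$, the new solutions converge to the old ones. Indeed, they satisfy $1\le U''\le2$, any limit takes the value $-1$ at most twice, and the limiting problem has a unique solution. Fix $n$ so large that \eqref{three} still holds. These inequalities also survive small changes of the $H_i$.

By approximating a trapezoid, we find a smooth convex domain $G$ with positively curved boundary, symmetric about the $x_2$-axis, whose half-widths at the heights $i=1,2,3$ are as close to $H_i$ as we wish. We rename these half-widths $H_i$, keeping \eqref{three}. The domain $\Omega_\eps=\{x:(x_1,\eps x_2)\in G\}$ also has positively curved boundary. Let $\psi_\eps$ solve $\Delta\psi_\eps=f(\psi_\eps)$ in $\Omega_\eps$ with zero boundary values. Comparison with a quadratic function of $x_1$ bounds $\psi_\eps$ independently of $\eps$.

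By elliptic estimates up to the boundary, the translates $\psi_\eps(x_1,x_2+i/\eps)$ converge along subsequences, as $\eps\to0$, to a bounded solution $W$ in the strip $\{|x_1|<H_i\}$ with zero boundary values. Since $f$ is increasing, $|W-U_{H_i}(x_1)|$ is subharmonic. It is bounded and vanishes on the boundary of the strip, so it is zero. Hence $\psi_\eps(\xi_i,i/\eps)\to U_{H_i}(\xi_i)$.

For small $\eps$, \eqref{three} shows that $\{\psi_\eps<-3/4\}$ contains $(\xi_1,1/\eps)$ and $(\xi_3,3/\eps)$, but not their midpoint. Finally, $f'$ lies between two positive constants on the range of $\psi_\eps$, which is Arnold's first criterion, and $f(\psi_\eps)$ is its own minimizer by Theorem \ref{burton}.
\end{proof}

\end{document}
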